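\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EMMS}{\operatorname{EMMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Maximin Share Guarantees for Indivisible Items\\ with Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fair allocation of indivisible items among $n$ agents who also derive value from items given to others. In this setting, envy-freeness can be guaranteed only up to $\Theta(\sqrt n)$ items, and the known guarantee for the extended maximin share (EMMS) vanishes as agents put more weight on other people.
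We prove that every agent can receive a constant fraction of her EMMS whenever each agent ranks the possible recipients in the same order for all items. The constant depends neither on $n$ nor on the strength of the externalities, and the allocation can be found in expected polynomial time. This covers all network externalities, with no self-reliance assumption.
Some restriction is necessary: if an agent may use one ranking for some items and its reverse for the others, then no positive fraction can be guaranteed, even for six agents with binary values. For general additive externalities, we show that guaranteeing any fixed fraction $\alpha\in(0,1)$ of the EMMS requires an additive loss of $\Theta(\log n)$ items.
\end{abstract}

\section{Introduction}

Guarantees for the fair division of indivisible items are of two main kinds. \emph{Envy-based} guarantees compare the positions of two agents. \emph{Share-based} guarantees promise each agent a value that depends only on her own preferences. For additive goods, both kinds are available for any number of agents. There is always an allocation that is envy-free up to one item (EF1)~\citep{LMMS04,Bud11}, and there is always one that gives every agent a constant fraction of her maximin share~\citep{KPW18}.

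These theorems assume that an agent cares only about her own bundle. Suppose instead that a university distributes equipment among its researchers. A researcher can use an instrument placed in a close colleague's laboratory, and can make some use of one placed elsewhere in her building. If she has many colleagues, most of her value may come from items that she does not own.

\citet{ASSW23} studied such situations in a model where agent $i$ obtains value $V_i(j,a)$ when item $a$ goes to agent $j$. \citet{DEKS24} analyzed the complexity of envy-based fairness in this model and singled out the existence of EF1 allocations as the main open question. \citet{CDNS26} answered it negatively: the best general guarantee is envy-freeness up to $\Theta(\sqrt n)$ items. Guarantees that do not depend on $n$ are known for classes that reduce to the standard model, such as the correlated valuations of \citet{DEKS24} and the recipient-independent externalities of \citet{MPG22}.

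On the share-based side, \citet{SSG21} introduced the \emph{extended maximin share} (EMMS). This is the value that an agent can secure by dividing the items into $n$ bundles, when an adversary then decides who receives which bundle. They considered \emph{network externalities}, where $V_i(j,a)=w_{i,j}\,v_i(a)$. They proved that a $\beta/2$ fraction of the EMMS can be guaranteed if every agent is \emph{$\beta$-self-reliant}, that is, puts at least a $\beta$ fraction of her total weight on herself. However, $\beta$ can be of order $1/n$ even if everybody prefers to own every item. An agent's own bundle then covers little of her share, and the bundles of many other agents must be good for her too. We therefore ask whether a constant fraction of the EMMS can be guaranteed however strong the externalities are.

\subsection{Our Contribution}

We begin with general additive externalities, for which the answer is negative. There is an instance with six agents, four items and binary values in which every share is positive, but every allocation gives somebody value zero (Proposition~\ref{prop:six}). We then determine the size of the failure. For every fixed $\alpha\in(0,1)$, an $\alpha$ fraction of the EMMS can be guaranteed up to the value of $O(\log n)$ items, and this order is optimal (Theorem~\ref{thm:log}).

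These constructions use agents who want some items to go to one group and other items to go to the opposite group. Our main result shows that such reversals are the only obstacle. We call a valuation \emph{ranked} if the agent has an ordering of the recipients such that she weakly prefers every item to go to an earlier recipient.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that every instance with ranked valuations has an allocation that gives each agent at least $\alpha$ times her extended maximin share. Such an allocation can be found in expected polynomial time.
\end{theorem}

Different agents may use different orderings. An agent need not rank herself first, and the way in which value decays along her ordering may vary from item to item. Thus the theorem removes both the self-reliance assumption and the product form required by \citet{SSG21}. To our knowledge, no guarantee independent of $n$ was known even for unrestricted network externalities. The result is qualitative: our constant is very small, and we have not optimized it.

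The difficulty is that different agents call for different methods. An agent who cares about many recipients is served well by scattering the items at random. An agent who cares about a single recipient must be given an item deliberately. We cannot set aside a constant fraction of the items for each purpose, because agents of the second kind may need almost all of them. We show that these agents can be served by a random matching that still leaves every item a probability $\Omega(1/n)$ of reaching every recipient. The few agents for whom the randomness fails are then served with leftover items. Separating big from small items and rounding a fractional matching are ideas from the Santa Claus problem~\citep{BS06,AS10}. We also use the truncated proportional share of \citet{BEF22} and the dependent rounding of \citet{GKPS06}.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $A$ the items. We call an agent a \emph{recipient} when we refer to her as the holder of a bundle. An allocation $\pi$ sends each item $a$ to a recipient $\pi(a)$, and it gives agent $i$ the value $V_i(\pi)=\sum_{a\in A}V_i(\pi(a),a)$.

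\begin{definition}[EMMS~\citep{SSG21}]
The extended maximin share of agent $i$ is
\[
\EMMS_i=\max_{(P_1,\dots,P_n)}\ \min_{\sigma}\ \sum_{b=1}^n\sum_{a\in P_b}V_i(\sigma(b),a).
\]
Here $(P_1,\dots,P_n)$ ranges over the partitions of $A$ into possibly empty bundles, and $\sigma$ over the permutations of $N$. An allocation $\pi$ is $\alpha$-EMMS if $V_i(\pi)\ge\alpha\EMMS_i$ for all $i$.
\end{definition}

\begin{definition}[Ranked valuations]
The valuation of agent $i$ is \emph{ranked} if the recipients can be ordered so that $V_i^1(a)\ge\dots\ge V_i^n(a)$ for every item $a$. Here $V_i^r(a)$ is her value when $a$ goes to her $r$-th recipient.
\end{definition}

If such an ordering exists, we can find one by sorting the recipients $j$ by $\sum_aV_i(j,a)$.

\paragraph{Normalized valuations.}
All values are assumed to be non-negative. If some are negative, we can subtract $\min_jV_i(j,a)$ from each $V_i(j,a)$, as in \citet{DEKS24}. This preserves rankings, and it lowers both $V_i(\pi)$ and $\EMMS_i$ by the value of the worst allocation for $i$. Our guarantees then apply to gains over that allocation.

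\paragraph{Bag filling.}
For an additive valuation $v$ and $\theta>0$, the \emph{$\theta$-mass} of $S\subseteq A$ is $\sum_{a\in S}\min\{v(a)/\theta,1\}$. Removing an item lowers the mass by at most one. A \emph{claim} is a pair $(v,\theta)$. The next lemma is the standard bag-filling argument.

\begin{lemma}\label{lem:bag}
Suppose that there are $k$ claims and that $S$ has mass at least $k$ for each of them. In polynomial time we can give the claims disjoint subsets of $S$ so that each claim $(v,\theta)$ receives value at least $\theta/2$.
\end{lemma}
\begin{proof}
If a single item satisfies some claim, give it to that claim. Otherwise, add items to a bag until it satisfies some claim, and give the bag to that claim. This bag is worth less than $\theta$ to every claim $(v,\theta)$. In both cases every mass drops by at most one, and we continue by induction.
\end{proof}

\paragraph{Probabilistic tools.}
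If $Y$ is a sum of independent random variables in $[0,1]$ and $x>0$, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr[Y\ge x]\le(e\,\E[Y]/x)^x
\qquad\text{and}\qquad
\Pr[Y\le\E[Y]-x]\le e^{-x^2/(2\E[Y])}.
\end{equation}

\begin{theorem}[\citealp{GKPS06}]\label{thm:gkps}
Given a bipartite graph with edge weights $x_e\in[0,1]$, one can sample in polynomial time a set of edges with the following properties.
\begin{enumerate}
\item Each edge $e$ is selected with probability $x_e$.
\item The number of selected edges at each vertex is its weighted degree, rounded up or down.
\item If the edges of a set $S$ share a vertex, then all of them are selected with probability at most $\prod_{e\in S}x_e$, and none is selected with probability at most $\prod_{e\in S}(1-x_e)$.
\end{enumerate}
\end{theorem}

\section{General Valuations}

In both lower bounds of this section, each agent has an ordering of the recipients such that every item follows either that ordering or its reverse.

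\begin{proposition}\label{prop:six}
There is an instance with six agents, four items and values in $\{0,1\}$ that has no $\alpha$-EMMS allocation for any $\alpha>0$.
\end{proposition}
\begin{proof}
Split the recipients into two groups $Q_1,Q_2$ of size three. Let the items be $a_\ell$ for $\ell\in\mathbb Z_4$. For $c\in\{1,2\}$, one agent obtains value one for each item that goes to $Q_c$. Her share is at least one, because four singleton bundles cannot all go to the other group. For each $\ell\in\mathbb Z_4$, one further agent obtains value one if $a_\ell$ goes to $Q_1$, and value one if $a_{\ell+1}$ goes to $Q_2$. Her share is at least one, because she can put both items in the same bundle.

If the first two agents have positive value, both groups receive an item. Then, for some $\ell$, item $a_\ell$ goes to $Q_2$ and item $a_{\ell+1}$ goes to $Q_1$. The agent associated with $\ell$ has value zero.
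\end{proof}

\begin{theorem}\label{thm:log}
Fix $\alpha\in(0,1)$. Every instance with values in $[0,1]$ has an allocation with
\[
V_i(\pi)\ge\alpha\EMMS_i-\frac{\ln(2n)}{1-\alpha}\qquad\text{for all }i.
\]
Conversely, there is $c=c(\alpha)>0$ with the following property. For all large $n$, there is an instance with values in $\{0,1\}$ in which every allocation has an agent with $V_i(\pi)\le\alpha\EMMS_i-c\ln n$.
\end{theorem}
\begin{proof}
Send each item to an independent uniformly random recipient. The expected value $m_i$ of agent $i$ is the same as under a uniformly random assignment of the bundles of any partition. Hence $m_i\ge\EMMS_i$. Let $x=\ln(2n)/(1-\alpha)$. Since $((1-\alpha)m_i+x)^2\ge4(1-\alpha)m_ix$, the second bound in~\eqref{eq:chernoff} shows that $V_i(\pi)\le\alpha m_i-x$ has probability at most $1/(2n)$. A union bound proves the first statement.

\medskip\noindent\textbf{Construction.}
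Let $b=\lceil\sqrt n\,\rceil$ and take $m=2b$ items. Partition the recipients into at most $b$ blocks of size at most $b$. For each block, one \emph{block agent} obtains value one for every item that goes outside the block. Singleton bundles show that her share is at least $b$.

Choose a list $\mathcal S$ of $O(\log n)$ unions of blocks such that, for each ordered pair of distinct blocks, at least one eighth of the members exclude the first block and contain the second. Uniformly random unions have this property with positive probability, by~\eqref{eq:chernoff}.

Let $\gamma=\alpha/32$ and $k=\lfloor\ln n/(8\ln(2/\gamma))\rfloor$. A sequence $(a_1,a_1',\dots,a_k,a_k')$ of distinct items \emph{detects} a set $W\subseteq A$ if every $a_\ell$ is outside $W$ and every $a'_\ell$ is in $W$. Suppose that $\gamma m\le|W|\le(1-\gamma)m$. For large $n$, a random sequence detects $W$ with probability at least $(\gamma/2)^{2k}\ge n^{-1/4}$. Since $2^me^{-m}<1$, some list of $\lceil mn^{1/4}\rceil$ sequences detects all such sets.

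For each sequence in this list and each $S\in\mathcal S$, we create a \emph{test agent}. She obtains value one for each $a_\ell$ that goes to $S$, and for each $a'_\ell$ that goes outside $S$. Putting all items in one bundle shows that her share is at least $k$. We have specified $O(n^{3/4}\log n)$ agents, and the remaining agents have only zero values.

\medskip\noindent\textbf{Correctness.}
Consider any allocation. If some block agent obtains at most $\alpha b/2$, she falls short of $\alpha$ times her share by $\Omega(\sqrt n)$. Otherwise, at least $\alpha m^2/4$ ordered pairs of items lie in different blocks. By averaging, some $S\in\mathcal S$ has at least $\gamma m^2$ ordered pairs whose first item goes outside $S$ and whose second item goes to $S$. The set $W$ of items that go to $S$ therefore satisfies $\gamma m\le|W|\le(1-\gamma)m$. The test agent for $S$ and a sequence detecting $W$ obtains zero, while her share is at least $k=\Omega(\log n)$.
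\end{proof}

\section{Ranked Valuations}

In this section we prove Theorem~\ref{thm:main}. For an agent $i$ and a rank $r$, let
\[
\tau_i^r=\max\Big\{x\ge0:\ \sum_{a\in A}\min\{V_i^r(a),x\}\ge(n+1-r)\,x\Big\}.
\]
This is the truncated proportional share of $V_i^r$ among $n+1-r$ agents, and it can be computed by sorting the items. Among any $n+1-r$ disjoint bundles, one has $V_i^r$-value at most $\tau_i^r$, because the least of their values satisfies the inequality in the definition.

Given a partition, go through the recipients in the order of agent $i$, and give the $r$-th recipient a remaining bundle of least $V_i^r$-value. We call this the \emph{greedy assignment}. Its $r$-th bundle contributes at most $\tau_i^r$, so $\EMMS_i\le\sum_{r=1}^n\tau_i^r$. This bound suffices when there are few agents.

\begin{lemma}\label{lem:few}
For ranked valuations, a $\frac1{2n^2}$-EMMS allocation can be found in polynomial time.
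\end{lemma}
\begin{proof}
Agents with share zero are already satisfied. For every other agent $i$, choose $r$ with $\tau_i^r\ge\EMMS_i/n$. Consider the claim $(V_i^r,\theta_i)$, where $\theta_i=\tau_i^r/n$. If at most $n-r$ items have value at least $\theta_i$, then the other items have total value at least $\tau_i^r$, so $A$ has mass at least $n$. Otherwise call the agent \emph{picky}. Fix a set $B_i$ of $n+1-r$ items of value at least $\theta_i$, and let $J_i$ be her first $r$ recipients. She is satisfied once an item of $B_i$ goes to $J_i$.

While some unsatisfied picky agent has an unassigned item in $B_i$ and a recipient in $J_i$ with an empty bundle, give that item to that recipient. Suppose that this stops after $t$ steps. Then at most $n-t$ agents are unsatisfied.

Let $i$ be an unsatisfied picky agent. The assigned items of $B_i$ are held by distinct recipients outside $J_i$. There are only $n-r$ such recipients, so $B_i$ still has an unassigned item. Hence every recipient in $J_i$ holds an item, necessarily from outside $B_i$. It follows that at least $(n+1-r)-(t-r)$ items of $B_i$ remain.

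Thus the remaining items have mass at least $n-t$ for every unsatisfied agent, picky or not. Apply Lemma~\ref{lem:bag}, send each resulting set to the first recipient of its claimant, and assign the other items arbitrarily.
\end{proof}

From now on we use four absolute constants. We set $\eps=10^{-11}$. We then choose integers $D_0$, $C$ and $n_0$, in this order, each sufficiently large in terms of the earlier constants. By Lemma~\ref{lem:few}, we may assume that $n>n_0$. By adding worthless items, we may assume that $|A|\ge n$.

\subsection{Fans and guardians}

Let $h=\lceil n/2\rceil$. We bound separately the contributions of an agent's first $h$ recipients and of her other recipients. For the first part we use $F_i=\sum_{r\le h}\tau_i^r$.

For the second part, order the items by non-increasing $V_i^h$, and call the first $\rho$ of them the \emph{top $\rho$ items} of $i$. For $1\le\rho\le h$, let $T_i(\rho)$ be the total $V_i^h$-value of all items except the top $\rho-1$. For $\rho<h$, let $H_i(\rho)$ be the least value that $i$ can obtain from her top $\rho$ items when they go to distinct recipients. Set $H_i(h)=\infty$. Finally, let
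\[
G_i=\max_{1\le\rho\le h}\min\{T_i(\rho),H_i(\rho)\}
\qquad\text{and}\qquad
\mu_i=\max\{F_i,G_i\}.
\]
Computing $H_i(\rho)$ is an assignment problem, so $\mu_i$ is computable in polynomial time.

Moving an item to a later recipient never increases the value of $i$. For $\rho<h$, this has two consequences. First, the minimum defining $H_i(\rho)$ is attained on her last $\rho$ recipients. Second,
\begin{equation}\label{eq:collision}
V_i(\pi)\ge H_i(\rho)\quad\text{if none of her last $\rho$ recipients holds two of her top $\rho$ items.}
\end{equation}

\begin{lemma}\label{lem:benchmark}
Every agent satisfies $\EMMS_i\le3\mu_i$.
\end{lemma}
\begin{proof}
Given a partition, run the greedy assignment for the first $h$ recipients. They contribute at most $F_i$. Let $\rho\ge0$ be least with $T_i(\rho+1)\le G_i$. Since $T_i(h)\le G_i$, we have $\rho\le h-1\le n-h$. However we assign the remaining bundles, their items outside the top $\rho$ contribute at most $G_i$.

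If $\rho\ge1$, then $T_i(\rho)>G_i$, and so $H_i(\rho)\le G_i$. Fix a placement of the top $\rho$ items on the last $\rho$ recipients that attains $H_i(\rho)$. Send each remaining bundle that contains top items to the latest recipient used for one of those items. These recipients are distinct, and the top items in these bundles contribute at most $H_i(\rho)$. Any completion of the assignment has value at most $F_i+2G_i$.
\end{proof}

We will give each agent value at least $\mu_i/(8C^2)$. An agent with $\mu_i=0$ needs nothing, so we replace all her values by one. We may therefore assume that $\mu_i>0$ for all $i$.

Agent $i$ is a \emph{guardian} if $G_i>F_i$. Her \emph{width} $\rho_i$ is an index attaining $G_i$, so $T_i(\rho_i)\ge\mu_i$ and $H_i(\rho_i)\ge\mu_i$. A guardian of small width wants to keep a few items away from a few recipients.

Otherwise, agent $i$ is a \emph{fan}. Her width is a weighted median: an index $\rho_i\le h$ such that both $\sum_{r\le\rho_i}\tau_i^r$ and $\sum_{\rho_i\le r\le h}\tau_i^r$ are at least $\mu_i/2$. A fan of small width wants a few recipients to receive something valuable. Choose $r_i\le\rho_i$ maximizing $\tau_i^{r_i}$, and write $v_i=V_i^{r_i}$ and $\lambda_i=\tau_i^{r_i}$. Masses for a fan always refer to $v_i$. We have
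\begin{equation}\label{eq:fan}
\lambda_i\ge\frac{\mu_i}{2\rho_i},
\qquad\text{and $A$ has $\lambda_i$-mass at least }n+1-r_i\ge n/2.
\end{equation}
If $r_i=1$, the fan is \emph{rigid}, and her only \emph{option} is her first recipient. Otherwise she is \emph{flexible}, and her options are her first two recipients. Sending a set $S$ to one of her options gives her value at least $v_i(S)$.

The next lemma shows that an agent of large width has many small sources of value.

\begin{lemma}\label{lem:kernel}
For every agent $i$ there is a function $g\colon N\times A\to[0,1]$ such that
\[
V_i(j,a)\ge\frac{\mu_i}{2\rho_i}\,g(j,a),\qquad
\sum_{a}g(j,a)\le n\ \text{ for every }j,\qquad
\sum_{j,a}g(j,a)=\frac{n\rho_i}{2}.
\]
\end{lemma}
\begin{proof}
We drop the index $i$. In both cases, $g$ vanishes outside her first $h$ recipients.

Suppose that she is a guardian. Let $\kappa$ be the $V^h$-value of her $\rho$-th item, and let $W=\sum_a\min\{V^h(a),\kappa\}$. Then $W\ge\rho\kappa$ and $W\ge T(\rho)\ge\mu$. For each of her first $h$ recipients $j$, set
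\[
g(j,a)=\frac{n}{2h}\cdot\frac{\rho}{W}\min\{V^h(a),\kappa\}.
\]
Since $n\le 2h$ and $\rho\le n$, all the conditions hold.

Suppose that she is a fan. Let $\kappa=\max_{\rho\le r\le h}\tau^r$. Set $\ell_r=\kappa$ for $r\le\rho$, and $\ell_r=\tau^r$ for $\rho<r\le h$. Then $W=\sum_{r\le h}\ell_r$ satisfies $W\ge\rho\kappa$ and $W\ge\mu/2$. Each $\ell_r$ equals $\tau^{r'}$ for some $r'$ with $r\le r'\le h$. As $V^r\ge V^{r'}$, we get $\sum_a\min\{V^r(a),\ell_r\}\ge n\ell_r/2$. Scale these summands down to numbers $u_r(a)$ with sum exactly $n\ell_r/2$. For her $r$-th recipient $j$, set $g(j,a)=\rho\,u_r(a)/W$. The conditions follow from $\ell_r\le\kappa\le W/\rho$ and $W\ge\mu/2$.
\end{proof}

\subsection{The algorithm}

An agent is \emph{sharp} if her width is at most $C$. The algorithm has seven steps, and it never moves an item that it has assigned.

\paragraph{Step 1: guardians.}
Let $D$ be the number of guardians.

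Suppose first that $D<D_0$. Some recipient $j^*$ is not among the last $C$ recipients of any guardian. A sharp guardian has $\rho_i<h$ and $H_i(\rho_i)\ge\mu_i$. Hence some item is worth at least $\mu_i/C$ to her at one of her last $\rho_i$ recipients, and therefore also at $j^*$. Give one such item to $j^*$ for each sharp guardian; several guardians may name the same item. These guardians are now served. Let $z$ be their number. In this case we set $Z_j=\emptyset$ for every recipient $j$.

Suppose next that $D\ge D_0$. We assign nothing and set $z=0$. A guardian is \emph{watchful} if $\rho_i\le D^{1/10}$. She then \emph{watches} her top $\rho_i$ items and her last $\rho_i$ recipients. A recipient is \emph{hot} if more than $D^{7/10}$ guardians watch her. There are at most $D^{2/5}$ hot recipients. For a recipient $j$ who is not hot, let $Z_j$ consist of all items watched by the guardians who watch $j$. Then $|Z_j|\le D^{4/5}\le D/8$. Watchful guardians and hot recipients exist only in this second case.

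In both cases $z+1\le D_0$.

\paragraph{Step 2: the reserve.}
For a fan $i$, let $\theta_i=\lambda_i/(2C)$. An item $a$ is \emph{big} for her if $v_i(a)\ge\theta_i$. Her \emph{deficit} $\delta_i$ is $n+1-r_i$ minus the number of her big items. She is \emph{boosted} if one of her options is hot.

Let the \emph{reserve} $R$ initially contain all unserved guardians, all fans who are not sharp, and all boosted fans. While some fan outside $R$ has deficit greater than $|R|/8$, add to $R$ such a fan of largest deficit. Let $q$ be the final size of $R$, and let $U$ be the set of fans outside $R$. We record three facts.
\begin{itemize}
\item We have $|U|=n-z-q$. Every fan in $U$ is sharp, is not boosted, and has $\delta_i\le q/8$.
\item Every fan added by the loop has $\delta_i\ge q/8$. Indeed, the last one has the least deficit, and that deficit is an integer greater than $(q-1)/8$.
\item We have $|Z_j|\le q/8$ for every recipient $j$ who is not hot, because $q\ge D$ if $D\ge D_0$.
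\end{itemize}

\paragraph{Step 3: targets.}
For every $i\in U$, choose one of her options as her \emph{target} $j_i$. She is \emph{lone} if no other fan in $U$ has the same target. While changing the targets of one or two fans reduces the number of distinct targets, make such a change.

Let $L$ be the set of lone rigid fans in $U$. Their targets are \emph{closed}, and all other recipients are \emph{open}. Let $s$ be the number of fans in $U$ who are not lone, and let $f$ be the number of lone flexible fans. At most $n-(|U|-s)=z+q+s$ recipients are nobody's target. The unused options of the lone flexible fans are distinct, and they are nobody's target, since otherwise we could reduce the number of targets. Thus $f\le z+q+s$.

Set $K_0=n-z-\lfloor q/4\rfloor$. The integer $\delta_i+|Z_{j_i}|$ is at most $q/4$ for $i\in U$. So she has at least $K_0+1-r_i$ big items that are unassigned and lie outside $Z_{j_i}$. Fix a set $B_i$ of such items, of size $K_0$ if she is rigid and of size $K_0-C$ if she is flexible. She is \emph{served} once an item of $B_i$ goes to $j_i$. This gives her value at least $\theta_i\ge\mu_i/(4C^2)$.

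If $q+s=0$, we can finish at once. The at most $z$ flexible fans pick items from their sets first. The rigid fans pick next, which is possible because $K_0=|U|$. Everybody is then served, and we assign the other items arbitrarily. So assume that $q+s\ge1$. The number of open recipients is then
\begin{equation}\label{eq:open}
n-|L|=z+q+s+f\le2(z+1)(q+s).
\end{equation}

\paragraph{Step 4: random draws.}
Let $\eta=\eps/(z+1)$ and $p=\eta/n$. The fans in $L$ make independent draws, one after another. Fan $i$ draws at most one item: each item of $B_i$ with probability $p$, and nothing with probability $1-pK_0$. If the drawn item is still unassigned, it goes to $j_i$ and serves her.

Let $t$ be the number of fans served in this step. We \emph{abort} if $t>n/4$. Otherwise, let $U'$ and $L'$ be the unserved fans of $U$ and $L$, and let $A'$ be the set of unassigned items. For $a\in A'$, let $c(a)$ be the number of fans $i\in L'$ with $a\notin B_i$.

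The following lemma is the main point of the construction. It shows that serving $U'$ leaves room, on every item, for all the recipients who had no chance to receive that item in Step~4.

\begin{lemma}\label{lem:load}
We can partition $U'$ into \emph{units}, each a single fan or two fans with the same target, and give each unit $u$ a probability distribution $x_u$ on $A'\cap\bigcap_{i\in u}B_i$, so that
\[
y(a):=1-\sum_ux_u(a)\ \ge\ \frac{c(a)+(q+s)/12}{n}\qquad\text{for every }a\in A'.
\]
\end{lemma}
\begin{proof}
Let $K=K_0-t$ and $K'=K-C$. Then $n/4\le K'\le K\le n$ and $|U'|\le K-3q/4$.

Each fan in $L'$ forms a unit and uses the uniform distribution on $B_i\cap A'$. This set has at least $K$ items. Together, these fans put weight at most $(|L'|-c(a))/K$ on item $a$.

For each of the other $s+f$ fans, keep exactly $K'$ items of $B_i\cap A'$. Form as many disjoint pairs with a common target as possible; there are at least $s/3$ of them. Consider a pair whose sets share $\xi K'$ items.
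\begin{itemize}
\item If $\xi\ge2/3$, the pair forms one unit and uses the uniform distribution on the common items.
\item If $\xi<2/3$, the two fans form separate units. Each puts weight $3/(4K')$ on every common item and weight $\frac{1-3\xi/4}{(1-\xi)K'}\le\frac{3}{2K'}$ on each of her other items.
\end{itemize}
In either case, the pair puts total weight at most $3/(2K')$ on any item. Each unpaired fan forms a unit and uses the uniform distribution on her set. The weight that these $s+f$ fans put on an item is therefore at most
\[
\frac{s+f-s/6}{K'}\le\frac{s+f-s/6}{K}+\frac{4C(s+f)}{nK}
\le\frac{s+f-s/6+(q+s)/12}{K}.
\]
The last inequality uses $s+f\le2D_0(q+s)$, from~\eqref{eq:open}, and $n\ge96CD_0$. Since $|L'|+s+f=|U'|$, we obtain
\[
K\,y(a)\ge c(a)+\frac{3q}{4}+\frac s6-\frac{q+s}{12}\ge c(a)+\frac{q+s}{12}.\qedhere
\]
\end{proof}

\paragraph{Step 5: matching and scattering.}
Form a bipartite graph with $A'$ on one side, and the units and one extra vertex on the other. Join item $a$ to unit $u$ with weight $x_u(a)$, and to the extra vertex with weight $y(a)$. Every item and every unit has weighted degree one. Apply Theorem~\ref{thm:gkps}. Each unit obtains an item of its own, which we send to its target. All of $U$ is now served.

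The items attached to the extra vertex are \emph{free}. At most $z+|U|=n-q$ items of $A$ are not free. For $a\in A'$, define
\[
p(j,a)=\begin{cases}
\lceil q^{1/10}\rceil/n&\text{if $j$ is hot,}\\
p&\text{if $j$ is open and not hot,}\\
p&\text{if $j=j_i$ for some $i\in L'$ with $a\notin B_i$,}\\
0&\text{otherwise.}
\end{cases}
\]
Hot recipients are open. If any exist, then $q\ge D\ge D_0$, and their rates sum to at most $2q^{1/2}/n\le\eps q/n$. By~\eqref{eq:open} and Lemma~\ref{lem:load},
\begin{equation}\label{eq:rate}
\sum_jp(j,a)\le\frac{\eps\,c(a)+3\eps(q+s)}{n}\le36\eps\,y(a).
\end{equation}
Independently for each free item $a$, \emph{scatter} it to recipient $j$ with probability $p(j,a)/y(a)$. With the remaining probability, leave it unassigned.

\paragraph{Step 6: claims.}
An agent is \emph{content} if her value after Step~5 is at least $\eta\mu_i/32$. A fan is \emph{medium} if $C<\rho_i\le q^{1/20}$. Among the fans in $R$ who are not boosted, each sharp fan makes one claim $(v_i,\theta_i)$. Each medium fan who is neither boosted nor content makes $\rho_i$ such claims.

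The target $j_i$ of a claimant is her first recipient. We try to satisfy each of her claims by sending to $j_i$ unassigned items outside $Z_{j_i}$, of total value at least $\theta_i/2$. First, the claimants with $\delta_i<q/8$ take one big item per claim. We then apply Lemma~\ref{lem:bag} to the other claims. In doing so, we treat the items of $Z_{j_i}$ as worthless to claimant $i$ and leave them out of her sets. If a claim cannot be met in this way, we skip it.

\paragraph{Step 7: leftovers.}
Send each remaining item to an independent uniformly random recipient.

\subsection{Correctness}

We first prove a lower tail bound for the value created in Steps~4 and~5.

\begin{lemma}\label{lem:mgf}
Condition on an outcome of Step~4 in which we do not abort. Let $g\colon N\times A\to[0,1]$, and let $X_*$ be the sum of $g(j,a)$ over all pairs such that $a$ is scattered to $j$. Then
\[
\E[e^{-X_*}]\le\exp\Big(-\frac12\sum_{j\in N}\sum_{a\in A'}p(j,a)\,g(j,a)\Big).
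\]
\end{lemma}
\begin{proof}
Let $\beta_a=\sum_j\frac{p(j,a)}{y(a)}(1-e^{-g(j,a)})\in[0,1]$. Given the set of free items, the expectation of $e^{-X_*}$ is
\[
\prod_{a\in A'}\big(1-\beta_a+\beta_a\mathbf 1[a\text{ is not free}]\big).
\]
Expand this product. Its coefficients are non-negative, so we can apply the third property in Theorem~\ref{thm:gkps}, at the extra vertex, to every term. This gives $\E[e^{-X_*}]\le\prod_a(1-\beta_ay(a))$. The lemma follows because $1-e^{-x}\ge x/2$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $i$ be an agent with $\rho_i\ge8z$. The probability that we do not abort and $i$ is not content is at most $2e^{-\eta\rho_i/16}$.
\end{lemma}
\begin{proof}
Take $g$ from Lemma~\ref{lem:kernel}, and let $\Gamma=p\sum_{j,a}g(j,a)=\eta\rho_i/2$. Let $X$ be the sum of $g(j,a)$ over the assignments made in Step~4 and by scattering. If $X\ge\Gamma/8$, then $i$ has value at least $\eta\mu_i/32$ and is content.

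For $k\in L$, let $X_k$ be the contribution of her draw to $X$. Let $\Lambda_k=p\sum_ag(j_k,a)$, where the sum is over the items of $B_k$ that are unassigned at her turn. Conditionally on the earlier draws, $\E[e^{-X_k}]\le1-\Lambda_k/2\le e^{-\Lambda_k/2}$. Let $\Lambda_*$ be the double sum in Lemma~\ref{lem:mgf}, with $\Lambda_*=X_*=0$ if we abort. Write $\Lambda=\Lambda_*+\sum_{k\in L}\Lambda_k$. Successive conditioning gives $\E[e^{\Lambda/2-X}]\le1$. By Markov's inequality,
\begin{equation}\label{eq:martingale}
\Pr[\Lambda\ge\Gamma/2\text{ and }X<\Gamma/8]\le e^{-\Gamma/8}.
\end{equation}

It remains to bound $\Lambda$ from below when we do not abort. Consider a pair $(j,a)$ such that $a$ was neither assigned in Step~1 nor drawn in Step~4, and $j$ is not the target of a fan who drew an item. If $j=j_k$ for some $k\in L$ with $a\in B_k$, this pair contributes $p\,g(j,a)$ to $\Lambda_k$. Otherwise it contributes at least $p\,g(j,a)$ to $\Lambda_*$.

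We bound the total of $p\,g(j,a)$ over the excluded pairs. The items of Step~1 account for at most $zpn=z\eta\le\Gamma/4$. If $k\in L$ draws an item $a_k$, set
\[
Y_k=p\sum_jg(j,a_k)+p\sum_ag(j_k,a),
\]
and otherwise set $Y_k=0$. With $Y=\sum_kY_k$, we have $\Lambda\ge3\Gamma/4-Y$.

The variables $Y_k$ are independent, and $0\le Y_k\le2\eta\le1$. Each item is drawn at most $\eta$ times in expectation. Each fan draws an item with probability at most $\eta$, and the targets $j_k$ are distinct. Hence $\E[Y]\le2\eta\Gamma$. By~\eqref{eq:chernoff}, $\Pr[Y\ge\Gamma/4]\le(8e\eps)^{\Gamma/4}\le e^{-\Gamma/4}$. Together with~\eqref{eq:martingale}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The agents outside $R$ are served in Steps~1, 4 and~5. Call an agent of $R$ \emph{wide} if she is a fan with $\rho_i>\max\{C,q^{1/20}\}$, or a guardian who is not watchful. Every other agent of $R$ is a sharp fan, a medium fan or a watchful guardian.

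We list six bad events, each of probability at most $1/20$. The first is that we abort. Since $\E[t]\le\eps n$, this has probability at most $4\eps$. The other five events concern runs that do not abort. Recall that $\eta\ge\eps/D_0$, and that $\eta=\eps$ if $D\ge D_0$. Lemma~\ref{lem:tail} applies to all wide agents and medium fans, because for them either $z=0$ or $\rho_i>C\ge8D_0$.

\medskip\noindent\textbf{Wide agents.}
The second bad event is that some wide agent is not content. There are at most $q$ wide fans, and each has $\rho_i^{20}>q$. By Lemma~\ref{lem:tail}, they contribute at most $\sup_{\rho>C}2\rho^{20}e^{-\eta\rho/16}$ to the probability of this event. The wide guardians contribute at most $2D_0e^{-\eta C/16}$ if $D<D_0$, and at most $2D\exp(-\eps D^{1/10}/16)$ otherwise. By the choice of $D_0$ and $C$, the total is at most $1/20$.

\medskip\noindent\textbf{Boosted fans.}
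Let $i$ be a boosted fan who is not wide, and let $j$ be a hot option of hers. By~\eqref{eq:fan}, the set $A'$ has $\lambda_i$-mass at least $n/2-z-n/4\ge n/5$. Apply Lemma~\ref{lem:mgf} with $g(j,a)=\min\{v_i(a)/\lambda_i,1\}$, and with $g=0$ for the other recipients. By Markov's inequality, the items scattered to $j$ have $\lambda_i$-mass less than $q^{1/20}$ with probability at most $\exp(q^{1/20}-q^{1/10}/10)$.

The third bad event is that this happens for some such fan. There are at most $q$ of them, and $q\ge D_0$ if there are any. So the event has probability at most $1/20$. Outside it, each of these fans has value at least $q^{1/20}\lambda_i\ge\mu_i/(2C)$.

\medskip\noindent\textbf{Claimants.}
The fourth bad event is that the medium fans make more than $q/8$ claims. By Lemma~\ref{lem:tail} and Markov's inequality, its probability is at most $\sup_{\rho>C}16\rho e^{-\eta\rho/16}\le1/20$.

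Let $i\in R$ be a sharp or medium fan who is not boosted, and let $j_i$ be her first recipient. Let $S_i$ be the set of free items outside $Z_{j_i}$. It contains all but at most $n-q+q/8$ items of $A$.
\begin{itemize}
\item Suppose that $\delta_i<q/8$. Then she was not added by the loop in Step~2, so she is medium. Hence $q>C^{20}$ and $r_i\le q^{1/20}\le q/8$. The set $S_i$ therefore contains at least $5q/8$ big items.
\item Suppose that $\delta_i\ge q/8$. By~\eqref{eq:fan}, the items that are not big have total value at least $\delta_i\lambda_i=2C\delta_i\theta_i$. So $A$ has $\theta_i$-mass at least $n+1-r_i+(2C-1)\delta_i$. Since $\delta_i\ge1$, we have $r_i\le\max\{C,q\}\le C\delta_i$. Thus $S_i$ has $\theta_i$-mass at least $(C-1)\delta_i\ge3q$.
\end{itemize}
The fifth bad event is that, for some such fan, more than half of this number of big items, or more than half of this mass, is scattered. Given the free items, each is scattered independently with probability at most $36\eps$, by~\eqref{eq:rate}. By~\eqref{eq:chernoff}, the event has probability at most $q(200\eps)^{q/4}\le1/20$.

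Suppose that neither of these two events occurs. The claimants of the first kind make at most $q/8$ claims in total, and each has at least $5q/16$ big items available. So all their claims are met. Each remaining claimant then has mass at least $3q/2-q/8$ available, while at most $q+q/8$ claims remain. Lemma~\ref{lem:bag} satisfies all of them. Each claim gives its owner at least $\theta_i/2\ge\mu_i/(8C\rho_i)$. Thus a sharp claimant obtains at least $\mu_i/(8C^2)$, and a medium claimant obtains at least $\mu_i/(8C)$.

\medskip\noindent\textbf{Watchful guardians.}
The sixth bad event is that, for some watchful guardian, a recipient she watches receives two items she watches. Hot recipients are never targets, and the draws, the matching and the claims never send an item of $Z_j$ to $j$. Hence such items can reach such a recipient only by scattering or in Step~7.

Let $\bar p=\lceil q^{1/10}\rceil/n$, which bounds every rate $p(j,a)$. A given item is scattered to a given recipient with probability at most $\bar p$. By the third property in Theorem~\ref{thm:gkps}, two given items are both scattered to her with probability at most $\bar p^{\,2}$. Including Step~7, both reach her with probability at most $(\bar p+1/n)^2\le9n^{-9/5}$. There are at most $n\cdot n^{3/10}$ choices of a watchful guardian, a watched recipient and two watched items. So the event has probability at most $9n^{-1/2}\le1/20$. Outside it, \eqref{eq:collision} gives every watchful guardian at least $H_i(\rho_i)\ge\mu_i$.

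\medskip\noindent\textbf{Summary.}
With probability at least $1/2$, no bad event occurs. Since $\eta/32\ge1/(8C^2)$, every agent then has value at least $\mu_i/(8C^2)$. By Lemma~\ref{lem:benchmark}, this is at least $\EMMS_i/(24C^2)$. Every step can be carried out in polynomial time. The numbers $\mu_i$ are known, so we can check the outcome and repeat until we succeed. Together with Lemma~\ref{lem:few}, this proves the theorem with $\alpha=\min\{1/(2n_0^2),\,1/(24C^2)\}$.
\end{proof}

\subsection{Examples of ranked valuations}

Network externalities $V_i(j,a)=w_{i,j}v_i(a)$, with non-negative weights and values, are ranked by the weights $w_{i,j}$. The agent-item-correlated valuations of \citet{DEKS24} can be written as $V_i(j,a)=V_i(i,a)-d_{i,j}u_i(a)$ with $d_{i,i}=0$. They are ranked whenever the numbers $u_i(a)$ of each agent have a common sign, that is, whenever each agent has only goods or only chores. Ranked valuations also include cases with no product structure. For instance, the value of each item may be an arbitrary non-increasing function of the distance to its holder, with a different function for each agent and item.

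In all these cases the guarantee is compatible with efficiency.

\begin{corollary}
Every instance with ranked valuations has a Pareto optimal $\alpha$-EMMS allocation, where $\alpha$ is the constant of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Among the $\alpha$-EMMS allocations, choose one of largest total value. A Pareto improvement would be $\alpha$-EMMS and would have larger total value.
\end{proof}

\section{Conclusions}

We have shown that the strength of externalities is no obstacle to a constant maximin share guarantee. It is enough that each agent is consistent about whom she wants to receive the items. Without this consistency, no multiplicative guarantee is possible, and the unavoidable additive loss is logarithmic in the number of agents.

The main remaining question is the best constant for ranked valuations. Our proof gives a very small one, and we know of no ranked instance without a $1/2$-EMMS allocation. It would also be interesting to find a deterministic polynomial-time algorithm, and to extend the guarantee to agents whose value for each recipient's bundle is submodular.

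\end{document}
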